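\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\begin{document}

\title{Minimum thermal noise of reflective coatings and the TiO$_2$ doping
gain for gravitational wave detection at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a sharp lower bound on the Brownian noise of a thin transparent
multilayer of given transmittance. It holds for any number of layers and
materials, and an infinite sequence of explicit stacks attains it. This
establishes, with exact constants, the performance envelope conjectured from
numerical searches (Opt.\ Mater.\ 96, 109269 (2019)). Light penetration and
photoelasticity change the minimum only by a bounded additive term. We apply
the result to the loss angles measured on sapphire at 20~K by Mori
\textit{et al.} (arXiv:2312.11940), who estimated that TiO$_2$ doping lowers
the coating noise amplitude by 5\%. With the same losses, an explicit doped
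design for KAGRA lowers it by 10.2\% with no increase in transmittance. In the
same noise model, no stack of these materials can lower it by more than 10.4\%.
\end{abstract}

\maketitle

\section{Introduction}

Since the first detection of gravitational waves \cite{GW150914}, the reach of
the interferometers has depended on their noise near 100~Hz. A large part of
this noise is Brownian motion driven by mechanical loss in the mirror coatings
\cite{Levin,Harry}. KAGRA reduces it by cooling sapphire mirrors to about 20~K
\cite{Somiya}.

Mori \textit{et al.} \cite{Mori} measured the loss angle of
SiO$_2$/Ta$_2$O$_5$ coatings on sapphire at this temperature. They obtained
$7.7\times10^{-4}$ without TiO$_2$ and $7.0\times10^{-4}$ with it, and
concluded that doping lowers the noise amplitude by 5\%. That figure compares
coatings of the same thickness. A detector prescribes the transmittance, so the
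value of a material is the lowest noise it allows at that transmittance.

Optimization of the layer thicknesses is well established at room temperature
\cite{Agresti,Villar,Hong,Venugopalan} and has been considered for cryogenic
mirrors \cite{Pinto,VGranata}. Analytic constructions exist within chosen
families of stacks \cite{Kondratiev,Herpin}, and optimized three-material
coatings have been made \cite{Ternary}. The closest work is that of Pierro
\textit{et al.} \cite{Pierro}. Their evolutionary search gave stacks that are
periodic except at the ends, and they conjectured that a fitted exponential
curve bounds the performance of all two-material stacks. To our knowledge,
neither such a bound nor the global optimality of any of these designs has been
proved.

We prove the bound for any number of materials, construct stacks that attain
it, and use them to evaluate the KAGRA coating noise. The work is theoretical.
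It contains no new loss measurement, and its numerical results follow from the
closed formulas below.

\section{Method}

\subsection{Outline}

For a coating much thinner than the beam radius $w$, the displacement noise
spectrum at frequency $f$ and temperature $T$ is \cite{Harry,Kondratiev}
\begin{equation}
S=\frac{2k_BT}{\pi^2fw^2}\,\frac{C}{k},\qquad C=k\sum_j b_jd_j ,
\label{eq:S}
\end{equation}
where $k=2\pi/\lambda$ is the laser wave number and $d_j$ is the thickness of
layer $j$. A material with loss angle $\phi$, Young's modulus $Y$ and Poisson
ratio $\sigma$ has the weight $b=\phi(c^\perp+c^\parallel)$, with
\begin{equation}
\begin{split}
c^\perp&=\frac{(1+\sigma)(1-2\sigma)}{Y(1-\sigma)},\\
c^\parallel&=\frac{Y(1+\sigma_s)^2(1-2\sigma_s)^2}{Y_s^2(1-\sigma^2)} .
\end{split}
\end{equation}
The subscript $s$ denotes the substrate. We call $C$ the cost of the stack.
Unequal bulk and shear losses \cite{Hong} or an anisotropic substrate change
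only the values of $b$, and Theorems 1 and 2 hold for any positive weights.
Light penetration is added in Sec.~\ref{sec:pen}.

We consider a finite set of at least two materials $(n_m,b_m)$ with distinct
real indices $n_m\ge1$. A stack is any finite sequence of layers of these
materials, with arbitrary thicknesses. Light arrives from vacuum at normal
incidence. The problem is to minimize $C$ at a given power transmittance
$\tau$.

\subsection{Materials}

Table~\ref{tab:mat} lists the KAGRA parameters. As in Ref.~\cite{Mori}, we
first assign the measured loss of a coating to all its layers. The effect of
this assumption is examined in Sec.~\ref{sec:dop}. Weights and costs for KAGRA
are given in units of $b_0=9.044\times10^{-15}$~Pa$^{-1}$, the weight of
SiO$_2$ with $\phi=7.0\times10^{-4}$. Doped Ta$_2$O$_5$ with the same loss has
$b=0.49787$. On a substrate as stiff as sapphire, the softer SiO$_2$ is thus
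the noisier material.

\begin{table}[b]
\caption{\label{tab:mat}Material parameters. The film indices are the
room-temperature values at $\lambda=1064$~nm of Ref.~\cite{Granata}. The
elastic constants are those of Ref.~\cite{Mori}, used here with and without
doping.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $n$ & $Y$ (GPa) & $\sigma$ & $c^\perp+c^\parallel$ (TPa$^{-1}$)\\
\colrule
SiO$_2$ & 1.45 & 73.2 & 0.164 & $12.782+0.138$\\
Ta$_2$O$_5$, undoped & 2.05 & 140 & 0.23 & $6.161+0.271$\\
Ta$_2$O$_5$, doped & 2.09 & 140 & 0.23 & $6.161+0.271$\\
Sapphire & 1.75 & 400 & 0.29 & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Field equations}

Let $x\in[0,X]$ be $k$ times the height above the substrate, so that
$C=\int b\,dx$. The field obeys $E'=P$ and $P'=-n^2E$, with $E$ and $P$
continuous. Let $M$ be the real matrix that maps $(\sqrt{n_s}E,P/\sqrt{n_s})$
at $x=0$ to $(E,P)$ at $x=X$. Since $\det M=1$, its singular values are
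$e^{\pm\chi}$ with $\chi\ge0$.

For unit incident amplitude, $(E,P)=t(1,-in_s)$ at the substrate and
$(E,P)=(1+r,-i+ir)$ at the surface, with $\tau=n_s|t|^2=1-|r|^2$. Evaluating
$|E|^2+|P|^2$ at the surface gives $2(1+|r|^2)=2\tau\cosh2\chi$. Hence
\begin{equation}
\tau=1/\cosh^2\chi,\qquad |r|=\tanh\chi .
\label{eq:tau}
\end{equation}
Following Ref.~\cite{Kats}, we call $\chi$ the mirror strength. Call a
\emph{real} solution normalized if $n_sE^2+P^2/n_s=1$ at $x=0$. Then $e^\chi$
is the largest value of $(E^2+P^2)^{1/2}$ at the surface among normalized
solutions.

For a real solution, write $(E,P)=\rho(\cos\theta,-\sin\theta)$. In material
$m$,
\begin{equation}
\begin{split}
\theta'&=\Omega_m\equiv\sin^2\theta+n_m^2\cos^2\theta>0,\\
(\ln\rho)'&=(n_m^2-1)\sin\theta\cos\theta .
\end{split}
\end{equation}
Because $\theta$ increases in every material, it can replace $x$ as the
coordinate. For any $\mu\ge0$,
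\begin{gather}
\ln\frac{\rho(X)}{\rho(0)}-\mu C=\int h_{m(\theta)}(\theta,\mu)\,d\theta,
\label{eq:gain}\\
h_m(\theta,\mu)=\frac{(n_m^2-1)\sin\theta\cos\theta-\mu b_m}{\Omega_m}.
\label{eq:h}
\end{gather}
The integrand does not contain $\rho$, so the best material can be chosen
separately at each $\theta$.

We define the \emph{$\mu$-stack} on $[\theta_0,\theta_1]$ by choosing at each
$\theta$ the material that maximizes $h_m$, with thickness element
$dx=d\theta/\Omega_m$. For $\mu=\infty$ we choose the material that minimizes
$b_m/\Omega_m$. With $y=P/E=-\tan\theta$, the equation $h_L=h_H$ for two
materials $L$ and $H$ reads
\begin{multline}
\mu(b_L-b_H)y^2-(n_H^2-n_L^2)y\\+\mu(b_Ln_H^2-b_Hn_L^2)=0 .
\label{eq:switch}
\end{multline}
Two materials therefore tie at no more than two angles modulo $\pi$, and the
same is true for $\mu=\infty$. Since $h_m$ has period $\pi$, a $\mu$-stack is a
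piece of a periodic stack with finitely many layers per period.

The polar variables are the classical ones of Pr\"ufer. Optimal control has
been applied before to thin-film synthesis \cite{Tikhonravov} and to layered
resonators \cite{Karabash}. The function $\rho e^{-V}$ used below plays the
role of an extremal norm in the theory of switched linear systems
\cite{Barabanov}.

\section{Results}

\subsection{Lower bound}

Define
\begin{equation}
G(\mu)=\int_0^\pi\max_m h_m(\theta,\mu)\,d\theta .
\end{equation}
This function is continuous, strictly decreasing and unbounded below. At
$\mu=0$ each $h_m$ has integral zero and the $h_m$ are different functions, so
$G(0)>0$. Thus $G$ has exactly one root $\mu_*>0$, and
\begin{equation}
V(\theta)=\int_0^\theta\max_m h_m(\vartheta,\mu_*)\,d\vartheta
\end{equation}
has period $\pi$. Put $K=K_t+K_b$, where
\begin{equation}
\begin{split}
K_t&=\max_\theta V,\\
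K_b&=\max_\theta\Big[-V-\tfrac12\ln\Big(n_s\cos^2\theta
      +\frac{\sin^2\theta}{n_s}\Big)\Big].
\end{split}
\label{eq:K}
\end{equation}
Let these maxima occur at $\theta_t$ and $\theta_b$, chosen so that
$0\le\theta_t-\theta_b<\pi$. Let $\Lambda$ be $\mu_*$ times the cost of one
period of the $\mu_*$-stack.

\medskip\noindent\textbf{Theorem 1.}
\textit{Every stack satisfies}
\begin{equation}
\chi\le\mu_*C+K,\quad\text{that is,}\quad
\tau\ge\frac{1}{\cosh^{2}(\mu_*C+K)} .
\label{eq:main}
\end{equation}
\textit{Equality holds for the $\mu_*$-stacks on $[\theta_b,\theta_t+j\pi]$,
$j=0,1,2,\dots$, so each of them has the least noise possible at its
transmittance. For any required strength $\chi_0\ge K$, the least cost
satisfies}
\begin{equation}
\chi_0-K\le\mu_*C_{\min}\le\chi_0-K+\Lambda .
\label{eq:two}
\end{equation}

\noindent\textit{Proof.}
Along any real solution, in material $m$,
\begin{equation}
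(\ln\rho-V)'=\mu_*b_m+\Omega_m\big(h_m-\max_l h_l\big)\le\mu_*b_m .
\label{eq:cal}
\end{equation}
A normalized solution has $\ln\rho-V\le K_b$ at $x=0$. Integration gives
$\ln\rho(X)\le\mu_*C+K_b+K_t$. Maximizing over normalized solutions proves
Eq.~(\ref{eq:main}).

In the stated $\mu_*$-stacks, take the normalized solution that starts at
$\theta_b$. Every inequality above is then an equality. The strengths of these
stacks start in $[K,K+\Lambda)$ and increase in steps of $\Lambda$. One of them
lies in $[\chi_0,\chi_0+\Lambda)$, which proves Eq.~(\ref{eq:two}).
\hfill$\square$

\subsection{Structure of the optimal coating}

The next statement also covers the transmittances between the equality cases.

\medskip\noindent\textbf{Theorem 2.}
\textit{For every stack there is a $\mu$-stack, with $0\le\mu\le\infty$, whose
noise and transmittance are both no larger.}

\smallskip\noindent\textit{Proof.}
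Take the normalized solution that attains $e^\chi$ in the given stack. Let
$[\theta_0,\theta_1]$ be its range of angles and let $I=\ln[\rho(X)/\rho(0)]$.
Denote by $I_\mu$ and $C_\mu$ the corresponding gain and cost of the
$\mu$-stack on the same interval. By Eq.~(\ref{eq:gain}),
$I_\mu-\mu C_\mu\ge I-\mu C$ for finite $\mu$. By definition, $C_\infty\le C$.

For each $\mu$ the selected material is unique at almost every angle, and there
it is locally constant in $\mu$. Dominated convergence shows that $C_\mu$ is
continuous on $[0,\infty]$. If $C\ge C_0$, take $\mu=0$. If $C=C_\infty$, the
given stack is already the $\infty$-stack. Otherwise choose a finite $\mu$ with
$C_\mu=C$. In each case $C_\mu\le C$ and $I_\mu\ge I$. The initial angle, and
hence $\rho(0)$, is unchanged, so the new strength is at least $\chi$.
\hfill$\square$

\medskip
The search over all stacks thus reduces to the three numbers $\mu$, $\theta_0$
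and $\theta_1$. With two materials, all inner layers of one material have the
same thickness, and only the first and last layers differ.

\medskip\noindent\textbf{Corollary.}
\textit{Add to two materials $L$ and $H$ a third with
$n^2=pn_L^2+(1-p)n_H^2$, where $0<p<1$, and weight $b$. It increases $\mu_*$ if
and only if}
\begin{equation}
b<pb_L+(1-p)b_H .
\label{eq:chord}
\end{equation}
\textit{Otherwise both $\mu_*$ and $K$ are unchanged.}

\smallskip\noindent\textit{Proof.}
The numerator and denominator of Eq.~(\ref{eq:h}) are affine in $(n^2,b)$. If
$b=pb_L+(1-p)b_H$, the new $h$ is therefore a weighted mean of $h_L$ and $h_H$.
For this or any larger $b$, the function $\max_m h_m$ is unchanged.

A single material gives $\int_0^\pi h_m\,d\theta=-\pi\mu_*b_m/n_m<0$. Since
$G(\mu_*)=0$, both $L$ and $H$ are selected, and $h_L=h_H$ at some angle. If
Eq.~(\ref{eq:chord}) holds, the new $h$ exceeds both near that angle. Then $G$
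becomes positive at the old root, and the root increases. \hfill$\square$

\subsection{Closed formulas for two materials}

Within a layer, $y'=-(y^2+n^2)$, and $n^2E^2+P^2=E^2(y^2+n^2)$ is constant. A
layer that carries $y$ from $y_a$ to $y_c$ has the phase thickness
\begin{equation}
\psi=nkd=\arctan\frac{y_a}{n}-\arctan\frac{y_c}{n},
\label{eq:psi}
\end{equation}
with $\pi$ added if it contains a node of $E$. Let $y_1$ and $y_2$ be the roots
of Eq.~(\ref{eq:switch}) at which $H$ changes to $L$ and $L$ changes to $H$,
respectively. The gain in $\ln\rho$ per period is
\begin{equation}
\Lambda(\mu)=\frac12\ln\frac{(y_1^2+n_L^2)(y_2^2+n_H^2)}
{(y_1^2+n_H^2)(y_2^2+n_L^2)} .
\label{eq:Lam}
\end{equation}
The root $\mu_*$ solves
\begin{equation}
\Lambda(\mu)=\mu\,(b_L\psi_L/n_L+b_H\psi_H/n_H),
\end{equation}
and $\Lambda=\Lambda(\mu_*)$. Differentiating Eq.~(\ref{eq:K}) shows that the
end values $y_t$ and $y_b$ solve
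\begin{equation}
\mu_*b_m(y^2+n_e^2)+(n_m^2-n_e^2)y=0 .
\end{equation}
Here $m$ is the material selected at $y$, with $n_e=1$ at the top and
$n_e=n_s$ at the bottom.

Table~\ref{tab:opt} gives the solution for two cases. For KAGRA, $K_b$ has a
second local maximum at $y=2.228$, which is lower by 0.044. The other maxima
are unique. The shortest equality stack for KAGRA is a single $H$ layer, with
\begin{equation}
e^{2\chi_1}=n_s\,\frac{y_b^2+n_H^2}{y_b^2+n_s^2}\;
\frac{y_t^2+1}{y_t^2+n_H^2}.
\label{eq:chi1}
\end{equation}

\begin{table}
\caption{\label{tab:opt}Optimal stacks, with $b_L=1$. The shortest equality
stack has strength $\chi_1$ and cost $C_1$, and $K=\chi_1-\mu_*C_1$. Both cases
have $n_L=1.45$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & KAGRA, doped & Ref.~\cite{Pierro}\\
\colrule
$n_H$, $n_s$ & 2.09, 1.75 & 2.10, 1.45\\
$b_H$ & 0.49787 & 9.5\\
$\mu_*$ & 0.26647 & 0.05250\\
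$y_1$, $y_2$ & 16.532, 0.40009 & $-4.788$, $-0.3824$\\
$y_b$, $y_t$ & $-0.32171$, $-25.35$ & $-0.5108$, $-20.95$\\
$\psi_L$, $\psi_H$ & 1.21409, 1.88569 & 2.1227, 0.9774\\
$\Lambda$ & 0.34281 & 0.30898\\
$\chi_1$, $C_1$ & 0.44984, 0.31821 & 0.48106, 4.3120\\
$K$ & 0.36505 & 0.2547\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Light penetration}\label{sec:pen}

Light enters the coating, and its phase partly compensates the thickness
fluctuations of the upper layers \cite{Gurkovsky,Kondratiev,Hong}. Resonant
layers have been proposed to enhance this effect \cite{Kimble}. We now bound
what any such design can gain.

A normal strain $\epsilon(x)$ stretches $dx$ by $1+\epsilon$ and changes the
index by $\beta\epsilon$. To first order,
$\delta E'=\delta P+\epsilon P$ and
$\delta P'=-n^2\delta E-\epsilon(n^2+2n\beta)E$. Hence
\begin{equation}
\begin{split}
(E\,\delta P-P\,\delta E)'&=-\epsilon B,\\
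B&=(n^2+2n\beta)E^2+P^2 .
\end{split}
\end{equation}
For the physical field, $E\,\delta P-P\,\delta E$ vanishes at the substrate and
equals $2i\,\delta r$ at the surface. Thus
$\delta\arg r=2\int\epsilon g\,dx$, with $g=\mathrm{Re}[B/(4r)]$. The
accompanying rise of the surface adds the phase $-2\int\epsilon\,dx$, so the
strain is read with the weight $1-g$.

With one loss angle per material, the fluctuations of thickness ($c^\perp$) and
of the substrate surface ($c^\parallel$) are uncorrelated
\cite{Kondratiev,Hong}. The cost in Eq.~(\ref{eq:S}) becomes
\begin{equation}
\tilde C=\int\phi\,[(1-g)^2c^\perp+c^\parallel]\,dx .
\label{eq:Ct}
\end{equation}
We assume $-n/2\le\beta\le0$, which covers the values used for SiO$_2$ and
Ta$_2$O$_5$ in Ref.~\cite{Kondratiev}. Define
\begin{equation}
\begin{split}
A&=\max_\theta\,(n_{\max}^2\cos^2\theta+\sin^2\theta)\,e^{2V},\\
D&=\tfrac34+\tfrac12\ln A-K_t .
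\end{split}
\end{equation}

\medskip\noindent\textbf{Theorem 3.}
\textit{Every stack with $\chi>0$ satisfies}
\begin{equation}
\mu_*\tilde C\ge\chi+\tfrac12\ln(1-e^{-4\chi})-K-D .
\label{eq:pen}
\end{equation}
\textit{For the equality stacks of Theorem 1, $\tilde C-C$ remains bounded as
$j\to\infty$. Hence $\tilde C_{\min}=\chi/\mu_*+O(1)$ for large $\chi$.}

\smallskip\noindent\textit{Proof.}
Let $W(x)$ be the maximum of $\ln\rho-V$ over normalized solutions. It is
Lipschitz, with $W(0)=K_b$ and $W(X)\ge\chi-K_t$. By Eq.~(\ref{eq:cal}),
$W'\le\mu_*b$ almost everywhere.

At fixed $x$, $B$ is a real quadratic form in the initial data
$(\sqrt{n_s}E,P/\sqrt{n_s})$. By the assumption on $\beta$, its eigenvalues
satisfy $0\le\lambda_2\le\lambda_1\le Ae^{2W}$. The physical field has initial
data $\sqrt{n_s}\,t\,(1,-i)$, which a rotation changes only by a phase. For
this field, therefore, $|B|=\tau(\lambda_1-\lambda_2)$. With
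Eq.~(\ref{eq:tau}),
\begin{equation}
|g|\le e^{2(W-W_1)},\qquad W_1=\tfrac12\ln\frac{2\sinh2\chi}{A}.
\label{eq:g}
\end{equation}
Since $A\ge e^{2K_t}$, we have $W_1\le W(X)$.

The right side of Eq.~(\ref{eq:pen}) equals $W_1-K_b-3/4$, so we may assume
$W_1\ge K_b$. The integrand of Eq.~(\ref{eq:Ct}) is at least $b(1-|g|)_+^2$,
where $(u)_+=\max(u,0)$. It follows that
\begin{align}
\mu_*\tilde C&\ge\int_0^X\big(1-e^{2(W-W_1)}\big)_+^2\,W'\,dx\nonumber\\
&=\int_{K_b-W_1}^{0}(1-e^{2u})^2\,du\ \ge\ W_1-K_b-\tfrac34 .
\end{align}
This proves Eq.~(\ref{eq:pen}).

In the equality stacks, $W(x)=\chi-K_t-\mu_*\int_x^Xb\,dx$. By
Eq.~(\ref{eq:g}), $|g|$ is at most a constant times
$\exp(-2\mu_*\int_x^Xb\,dx)$, uniformly for large $j$. Hence
$|\tilde C-C|\le\int b\,(2|g|+g^2)\,dx$ is bounded. \hfill$\square$

\medskip
For KAGRA, the maximum that defines $A$ lies at the smaller root, $y=0.5492$,
of $\mu_*b_L(y^2+n_H^2)=(n_H^2-n_L^2)y$. This gives $D=0.861$.

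\section{Discussion}

\subsection{Comparison with earlier optimization}

The search of Ref.~\cite{Pierro} provides an independent check. Its best values
of $C/2\pi$ were 19.5809 at $\tau=6$~ppm and 9.1054 at $\tau=6\times10^{-3}$.
Equation~(\ref{eq:main}) gives the bounds 19.55 and 9.08. Apart from the small
absorption in that model, those designs are therefore within 0.3\% of the
optimum. Its third tabulated design is restricted to 27 layers and lies 8\%
above the bound.

The conjectured envelope was written as a quarter-wave law with an effective
noise ratio, fitted as $\gamma_e=7.9$. At small $\tau$, Eq.~(\ref{eq:main})
becomes the exponential $4e^{-2(\mu_*C+K)}$. Its slope corresponds to
\begin{equation}
\gamma_e=n_H\left[\frac{2\ln(n_H/n_L)}{\pi\mu_*b_L}-\frac1{n_L}\right]=7.98 .
\end{equation}
Theorem 2 proves the periodic structure seen in that search. Finely layered
mixtures give equality in Eq.~(\ref{eq:chord}), which explains why the search
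rejected them.

Kats \cite{Kats} recently bounded the thickness of broadband mirrors by a sum
rule. That bound is proportional to the bandwidth and vanishes at a single
wavelength. Theorem 1 with $b_m=1$ gives the sharp bound for this case.

\subsection{Evaluation of KAGRA coating thermal noise}

Reference~\cite{Mori} uses 23 layers for the input mirror and 41 for the end
mirror. As the reference, we take undoped quarter-wave stacks with $N=11$ and
$N=20$ layers of Ta$_2$O$_5$ and $N-1$ layers of SiO$_2$. Omitting the other
two SiO$_2$ layers lowers the reference noise, so the comparison is
conservative. These stacks have
\begin{equation}
\begin{split}
\chi&=0.43803+0.34628\,(N-1),\\
C&=1.1\,[\,0.38149+1.46480\,(N-1)\,].
\end{split}
\end{equation}
Their transmittances are 0.164\% and 3.2~ppm, and their strengths sum to
10.918.

Undoped Ta$_2$O$_5$ has $b=0.548$, above the threshold 0.535 of
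Eq.~(\ref{eq:chord}). The constants of Table~\ref{tab:opt} therefore apply to
all stacks of the three materials. Any pair of mirrors that transmit no more
than the reference has
\begin{equation}
C\ge\frac{10.918-2K}{\mu_*}=38.23 .
\end{equation}

For an explicit design, we take the $\mu$-stack with $\mu=0.245$ and the end
values $y_b$ and $y_t$ of Table~\ref{tab:opt}. Then $y_1=18.050$,
$y_2=0.36646$, $\psi_L=1.24309$ and $\psi_H=1.85965$. Starting from the
substrate, the layer thicknesses in nanometers are
\begin{equation}
H_{124.2}\,\big(L_{145.2}\,H_{150.7}\big)^{N-2}\,L_{145.2}\,H_{134.7},
\label{eq:design}
\end{equation}
where $H$ is doped Ta$_2$O$_5$ and $L$ is SiO$_2$.
Equations~(\ref{eq:psi}), (\ref{eq:Lam}) and (\ref{eq:chi1}) give
\begin{equation}
\begin{split}
\chi&\ge0.44984+0.34634\,(N-1),\\
C&=0.31821+1.30030\,(N-1).
\end{split}
\end{equation}
For every $N$, this design transmits less than the reference with the same
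number of layers. Its SiO$_2$ layers are thinner than a quarter wave, opposite
to the room-temperature designs on fused silica \cite{Villar,Granata}.

Table~\ref{tab:kagra} shows the result. The design lowers the noise amplitude
by 10.2\%, or the noise power by 19\%, and its amplitude is within 0.2\% of the
bound. About half of the improvement over Ref.~\cite{Mori} comes from the
higher index of the doped film, and half from the layer thicknesses.

\begin{table}
\caption{\label{tab:kagra}KAGRA coating noise. The cost $C$ is summed over one
input and one end mirror. The strain noise $\sqrt{2S}/(3~\mathrm{km})$ is in
units of $10^{-24}/\sqrt{\mathrm{Hz}}$ at 100~Hz, with $T=22$~K and $w=35$~mm
\cite{Mori}. The third row allows a fractional number of periods to match the
reference transmittances.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Coating & $C$ & Strain & Ratio\\
\colrule
Undoped reference & 47.57 & 2.852 & 1\\
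Doped, same thickness (as in \cite{Mori}) & 43.24 & 2.719 & 0.953\\
Doped, quarter wave & 40.63 & 2.636 & 0.924\\
Doped, Eq.~(\ref{eq:design}) & 38.35 & 2.561 & 0.898\\
Lower bound, any stack & 38.23 & 2.557 & 0.8965\\
\end{tabular}
\end{ruledtabular}
\end{table}

The gain persists when light penetration is included. For $\beta=0$, $g$ is
constant in each layer. Up to terms of order $\tau$, its values from the top
are $1,\,0.500,\,0.500$ for the reference and $1.005,\,0.499,\,0.503$ for the
design, and each further period multiplies them by 0.500. Summing the geometric
series in Eq.~(\ref{eq:Ct}) gives $\tilde C=41.5$ and 33.3, an amplitude ratio
of 0.896. Theorem 3 gives $\tilde C>31.7$ for every pair of stacks. Resonant
layers could therefore improve on the design by less than a further 3\% in
amplitude.

\subsection{TiO$_2$ doping effect}\label{sec:dop}

A disk ringdown measures an average over the layers, whereas doping changes
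only the Ta$_2$O$_5$. Suppose that SiO$_2$ has $\phi=7.0\times10^{-4}$ in both
samples. Weighting the layers by $Yd$ \cite{Granata}, 20 quarter-wave layers of
Ta$_2$O$_5$ hold 56.5\% of the energy in the 6.41~$\mu$m undoped sample. Their
loss is then $8.24\times10^{-4}$, and the reference cost becomes 45.34. Doping
at the same thickness now gains only 2.3\% in amplitude. The design gains
8.0\%, and the bound permits 8.2\%.

The sign of the gain depends little on how the loss is divided. The design
lowers $k\sum d_j$ for SiO$_2$ from 31.42 to 24.86, and raises it for
Ta$_2$O$_5$ from 23.75 to 27.08. If doping does not increase the Ta$_2$O$_5$
loss $\phi_H$, the design is quieter than the reference whenever
$6.55\,\phi_L>0.498\times3.33\,\phi_H$. It is sufficient that
$\phi_L>0.26\,\phi_H$. Separate measurements of the two films at 20~K would fix
the size of the gain, and Theorem 1 would then give the corresponding optimum.

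\subsection{Other materials and range of validity}

A third material is usually introduced to manage absorption
\cite{Steinlechner,Yam,Ternary}. The Corollary shows that it can help even in a
transparent stack, and even when its loss angle exceeds those of both other
materials. For example, a film with $n=1.63$ and the elastic constants of
Ta$_2$O$_5$ increases $\mu_*$ for KAGRA if its loss is below
$1.2\times10^{-3}$.

Our bounds apply to thin, planar, transparent stacks at one wavelength.
Requirements at an auxiliary wavelength can only raise the minimum, and the
design of Eq.~(\ref{eq:design}) does not address them. The KAGRA values inherit
the uncertainties of the measured losses and of Table~\ref{tab:mat}. They do
not limit other materials, such as crystalline coatings \cite{Didio}, or
laterally structured mirrors \cite{Pandey}.

\section{Summary}

The Brownian noise and transmittance of every thin transparent multilayer obey
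Eq.~(\ref{eq:main}), and explicit stacks attain this bound. An optimal coating
can always be taken periodic except for its end layers. Light penetration
leaves the leading dependence of the minimum noise on the transmittance
unchanged.

With the losses measured by Mori \textit{et al.} and their assumption of one
loss angle per coating, a doped KAGRA coating can have 10.2\% lower noise
amplitude than the undoped quarter-wave coating, compared with their estimate
of 5\%. The limit for these materials in that model is 10.4\%. A substantially
quieter multilayer for KAGRA therefore requires lower loss or different
materials.

\begin{thebibliography}{99}
\bibitem{GW150914} B. P. Abbott \textit{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{Levin} Yu. Levin, Phys. Rev. D \textbf{57}, 659 (1998).
\bibitem{Harry} G. M. Harry \textit{et al.}, Class. Quantum Grav. \textbf{19}, 897 (2002).
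\bibitem{Somiya} K. Somiya, arXiv:1111.7185.
\bibitem{Mori} Y. Mori, Y. Nakayama, K. Yamamoto, T. Ushiba, D. Forest, C. Michel, L. Pinard, J. Teillon, and G. Cagnoli, arXiv:2312.11940.
\bibitem{Agresti} J. Agresti \textit{et al.}, Proc. SPIE \textbf{6286}, 628608 (2006).
\bibitem{Villar} A. E. Villar \textit{et al.}, Phys. Rev. D \textbf{81}, 122001 (2010).
\bibitem{Hong} T. Hong, H. Yang, E. K. Gustafson, R. X. Adhikari, and Y. Chen, Phys. Rev. D \textbf{87}, 082001 (2013).
\bibitem{Venugopalan} G. Venugopalan, K. Arai, and R. X. Adhikari, arXiv:2110.13437.
\bibitem{Pinto} I. M. Pinto, KAGRA document JGW-G1402583 (2014).
\bibitem{VGranata} V. Granata, V. Pierro, and L. Troiano, Appl. Sci. \textbf{12}, 7680 (2022).
\bibitem{Kondratiev} N. M. Kondratiev, A. G. Gurkovsky, and M. L. Gorodetsky, Phys. Rev. D \textbf{84}, 022001 (2011).
\bibitem{Herpin} V. Pierro, V. Fiumara, and F. Chiadini, Appl. Sci. \textbf{11}, 11669 (2021).
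\bibitem{Ternary} V. Pierro \textit{et al.}, arXiv:2601.17886.
\bibitem{Pierro} V. Pierro \textit{et al.}, Opt. Mater. \textbf{96}, 109269 (2019); arXiv:1904.08250.
\bibitem{Granata} M. Granata \textit{et al.}, Class. Quantum Grav. \textbf{37}, 095004 (2020).
\bibitem{Kats} M. A. Kats, arXiv:2608.26633.
\bibitem{Tikhonravov} A. V. Tikhonravov, Appl. Opt. \textbf{32}, 5417 (1993).
\bibitem{Karabash} I. M. Karabash, H. Koch, and I. V. Verbytskyi, arXiv:1808.09186.
\bibitem{Barabanov} N. E. Barabanov, Autom. Remote Control \textbf{49}, 152 (1988).
\bibitem{Gurkovsky} A. Gurkovsky and S. Vyatchanin, Phys. Lett. A \textbf{374}, 3267 (2010).
\bibitem{Kimble} H. J. Kimble, B. L. Lev, and J. Ye, Phys. Rev. Lett. \textbf{101}, 260602 (2008).
\bibitem{Steinlechner} J. Steinlechner \textit{et al.}, Phys. Rev. D \textbf{91}, 042001 (2015).
\bibitem{Yam} W. Yam, S. Gras, and M. Evans, Phys. Rev. D \textbf{91}, 042002 (2015).
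\bibitem{Didio} N. A. Didio \textit{et al.}, arXiv:2608.21394.
\bibitem{Pandey} S. Pandey, P. Fritschel, and M. Evans, arXiv:2609.36285.
\end{thebibliography}

\end{document}
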